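# Exponential Lower Bounds for Kleene Algebra Proofs and for Refinement by History and Prophecy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of regular expressions can be proved from a few algebraic laws and an induction rule. The known completeness arguments yield derivations of exponential length, while superpolynomial lower bounds have rested on the assumption NP ≠ PSPACE. This paper closes the gap unconditionally. We give valid equations of size $O(n)$, over two letters, whose proofs in Kleene algebra need $2^{\Omega(n)}$ steps, which is optimal up to the constant in the exponent. Moreover, every proof, however long, contains a term with exponentially many distinct subterms, so abbreviations do not help. Both bounds survive the addition of Salomaa's rule or of tests. The same method shows that exponential auxiliary state is unavoidable in refinement proofs, even if history and prophecy steps may alternate any number of times.

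## 1. Introduction

Kleene algebra is the standard calculus for regular expressions, and its extension with tests is a basic tool for proving programs equivalent [14, 15]. Its axioms derive every valid equation. The completeness proofs of Salomaa [20] and Kozen [14] pass through deterministic automata, which may be exponentially larger than the equation. Worthington [22] showed how to generate proofs of exponential length in polynomial space.

Is this cost necessary? Validity is PSPACE-complete [21], so polynomial-size proofs for all valid equations would imply NP = PSPACE. To our knowledge, no unconditional superpolynomial lower bound has been proved. The difficulty is that a proof need not resemble an automata construction. It may use arbitrary lemmas and induction hypotheses, and it may name large terms and reuse them. For classical propositional logic, lower bounds on proofs with these freedoms are a central open problem [7].

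A parallel question arises in refinement. Every language inclusion between finite automata follows from one forward and one backward simulation, which correspond to adding history and prophecy variables [1, 17]. The automaton between the two steps is a subset construction. One might hope to replace it by many steps, each of which adds or discards a little auxiliary state. Complexity theory does not exclude this, since a chain of small automata can be searched for in polynomial space.

We answer both questions with one example. We interpret terms in a semantics that contains impossible behaviors, called *jumps*, alongside ordinary words. No inference on small terms can detect a jump, but our example is valid only because jumps do not occur.

Our contributions are as follows.

1. We construct this semantics and prove it closed under the rules of Kozen and Salomaa, provided the terms involved satisfy a group-theoretic condition (§4, §5).
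2. We show that all terms below an exponential size satisfy the condition, even when subterms are shared (§6.1).
3. We conclude that equations of size $k$ need $2^{\Theta(k)}$ proof steps in the worst case, and that exponentially large terms are unavoidable (§6.2).
4. We give an $n$-state automaton that accepts every word, but for which every chain of simulations proving this passes through $2^{(0.81-o(1))n}$ states. The upper bound is $2^n$ (§6.3).

## 2. Illustrative Example

Fix an odd number $n=2m+1\ge 9$. Let the letters of $\Sigma=\{a,b\}$ permute $\Omega=\{0,\dots,n-1\}$: the letter $a$ adds $1$ modulo $n$, and $b$ exchanges $0$ and $1$. The automaton $\mathcal P_n$ has these permutations as its transitions. Its initial and final states are
$$I=\{m+1,\dots,n-1,0\},\qquad F=\{0,\dots,m\}.$$
A word moves the $m+1$ initial states to $m+1$ distinct states, and only $m$ states are not final. Hence $\mathcal P_n$ accepts every word.

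Every accepting run visits state $0$. Cut the run at its first and last visit. With $c=b^*a$, the three parts are described by
$$
\begin{aligned}
S&=(1+c)^m,\\
\Lambda&=\big((a+b)(b+a\,c^{\,n-2})\big)^*,\\
E&=1+(a+b)\big(1+a(1+c)^{m-2}b^*\big),
\end{aligned}
$$
where powers are written out as products. Each word of $S$ takes some state of $I$ to $0$, each word of $\Lambda$ fixes $0$, and each word of $E$ takes $0$ into $F$. We obtain a valid equation of size $O(n)$:
$$(a+b)^*=S\,\Lambda\,E. \tag{$\mathrm{PH}_n$}$$

*What an induction hypothesis can track.* The obvious proof follows the image of the whole set $I$, which has exponentially many possible values. A cheap hypothesis can follow a few states forward, which is history. It can also follow a few states backward from the end of the word, which is prophecy. Neither kind counts.

*Behaviors that lose a state.* Imagine a behavior that maps $I$ bijectively onto $\Omega\setminus F$. None exists, but any few questions about where states go, or where they come from, can be answered as if one did. We let a starred term perform such a behavior if it can read arbitrary factors and its permutations are consistent with the answers. Then $(a+b)^*$ has the imaginary behavior and $S\Lambda E$ does not. The main work is to show that induction on small terms cannot remove it. We return to the example in §4.3.

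## 3. Preliminaries

### 3.1 Terms and Proofs

Terms are built from letters, $0$ and $1$ by $+$, $\cdot$ and ${}^*$. We write $L(e)$ for the language of $e$, and $\|e\|$ for the number of *distinct* subterms of $e$. Thus $\|e\|$ is the size of $e$ when abbreviations are allowed. The size of an equation is its number of symbols, without sharing. The inequality $e\le f$ stands for $e+f=f$.

The system $\mathsf{KA}$ [14] has reflexivity, symmetry, transitivity, a congruence rule for each operator, and the axioms of idempotent semirings. For the star it has the unfolding axioms $1+ee^*=e^*$ and $1+e^*e=e^*$, and the induction rules
$$\frac{f+ex\le x}{e^*f\le x}\qquad\frac{f+xe\le x}{fe^*\le x}.\tag{I}$$
The system $\mathsf{KA}^+$ adds Salomaa's axiom $(1+e)^*=e^*$ and both versions of his rule [20]:
$$\frac{x=f+ex}{x=e^*f}\qquad\frac{x=f+xe}{x=fe^*}\qquad\text{provided }\varepsilon\notin L(e).\tag{U}$$

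Here $e,f,x$ are arbitrary terms. A *proof* is a sequence of equations, each an axiom instance or derived from earlier ones. Its lines are its *steps*. Replacing the letters outside $\Sigma$ by $0$ preserves proofs and does not increase $\|\cdot\|$. For lower bounds we therefore consider only terms over $\Sigma$.

A language is *dense* if every word of $\Sigma^*$ is a factor of one of its words. A term is dense if its language is. We write $\mathrm{Pre}(e)$ and $\mathrm{Suf}(e)$ for the sets of prefixes and suffixes of words in $L(e)$.

### 3.2 Simulations

Automata are nondeterministic and may have several initial states. A *forward simulation* from $\mathcal A$ to $\mathcal B$ is a relation between their states with three properties:

- Each initial state of $\mathcal A$ is related to an initial state of $\mathcal B$.
- If $q$ is related to $q'$, each transition from $q$ is matched by a transition from $q'$ with the same letter and a related target.
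- Final states of $\mathcal A$ are related only to final states of $\mathcal B$.

A *backward simulation* is a forward simulation between the reversed automata. A *chain* is a finite sequence of automata with a forward or backward simulation from each to the next. If $L(\mathcal A)\subseteq L(\mathcal B)$, then $\mathcal A$, the subset automaton of $\mathcal B$, and $\mathcal B$ form a chain.

### 3.3 Permutations

Let $G$ be the symmetric group on $\Omega$, acting on the right. Let $h:\Sigma^*\to G$ be the surjective morphism given by the action in §2, and write $h(e)$ for $h(L(e))$. A submonoid of a finite group is a subgroup, so $h(e^*)$ is a subgroup of $G$.

Put $r=\lfloor n/4\rfloor$ and $\beta=\binom nr=2^{(0.811\ldots-o(1))n}$. Call a subgroup of $G$ *large* if its index is less than $\beta$. We use the following case of a classical theorem. Its exceptional cases do not arise for odd $n\ge9$.

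**Fact 1** ([10, Theorem 5.2B]). *For every large subgroup $K$ there is a set $X\subseteq\Omega$ with $|X|<r$ such that $K$ contains every even permutation that fixes $X$ pointwise.*

## 4. A Semantics with Jumps

We first say when a set of permutations is consistent with an impossible behavior. We then interpret terms, and relate the interpretation to ordinary words in both directions.

### 4.1 Jumps

**Definition 1 (Jump).** A *jump* is a pair $j=(A,A')$ of subsets of $\Omega$ with $|A|=m+1$ and $|A'|=m$. Permutations act on jumps from both sides by $\sigma j\tau=(A\sigma^{-1},A'\tau)$. A partial injection $p$ on $\Omega$ *respects* $j$ if $i\in A\Leftrightarrow ip\in A'$ for all $i$ in its domain.

The sets $A$, $A'$ and their complements each have at least $m$ elements. So if $p$ respects $j$ and $|p|<m$, we can add any given point to its domain, or to its range, and still respect $j$.

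For a sign $\eta$, let $[p,\eta]$ be the set of permutations of sign $\eta$ that extend $p$. This set is nonempty when $|p|\le m$.

**Definition 2 (Admitted jumps).** For $D\subseteq G$, let $J(D)$ be the set of jumps $j$ such that $[p,\eta]\subseteq D$ for some sign $\eta$ and some $p$ that respects $j$ and has $|p|<r$.

Clearly $J$ is monotone, $J(\emptyset)$ is empty, and $J(G)$ contains every jump. Composing $p$ with $\sigma$ and $\tau$ shows that $J(\sigma D\tau)=\sigma J(D)\tau$. The next lemma says that a jump survives a case distinction over the cosets of a large subgroup, on either side.

**Lemma 1.** *If $K$ is large and $j\in J(D)$, then there are $\pi,\pi'\in D$ with $j\in J(K\pi)$ and $j\in J(\pi'K)$.*

*Proof.* Let $p,\eta$ witness $j\in J(D)$, and take $X$ from Fact 1. Since $2r\le m$, we can extend $p$ to a map $p'$ that respects $j$, is defined on $X$, and has at most $m$ points. Choose $\pi\in[p',\eta]\subseteq D$, and let $p''$ be the restriction of $p'$ to $X$. For every $\rho\in[p'',\eta]$, the permutation $\rho\pi^{-1}$ is even and fixes $X$ pointwise. Hence $[p'',\eta]\subseteq K\pi$, and $j\in J(K\pi)$. For $\pi'$, extend the range of $p$ to contain $X$ and argue with $\pi'^{-1}\rho$. ∎

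**Lemma 2.** *Let $j_0=(I,\Omega\setminus F)$. If there are $i\in I$ and $l\in F$ such that every member of $D$ maps $i$ to $l$, then $j_0\notin J(D)$.*

*Proof.* Let $p$ respect $j_0$, with $|p|<r$. Extend it to a map $p'$ that respects $j_0$ and is defined on $i$. Then $ip'\notin F$. For either sign $\eta$, the nonempty set $[p',\eta]\subseteq[p,\eta]$ is disjoint from $D$. ∎

### 4.2 Interpreting Terms

A *scenario* is a triple $(u,j,v)$ with $u,v\in\Sigma^*$ and $j$ a jump. It describes a behavior that begins with $u$, ends with $v$, and has overall effect $j$.

A set $Y$ of scenarios is *closed* if it is preserved when $u$ is shortened to a prefix or $v$ to a suffix. For a word $w$, let $wY$ be the closure of
$$\{(wu,\,h(w)j,\,v):(u,j,v)\in Y\},$$
and let $Yw$ be the closure of $\{(u,\,jh(w),\,vw):(u,j,v)\in Y\}$. These are commuting left and right actions of $\Sigma^*$ on closed sets. They preserve unions, and we extend them to languages by taking unions.

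**Definition 3 (Semantics).** The closed set $⟦t⟧$ is empty if $t$ is $0$, $1$ or a letter. Otherwise,
$$
\begin{aligned}
⟦e+f⟧&=⟦e⟧\cup⟦f⟧,\\
⟦ef⟧&=⟦e⟧L(f)\,\cup\,L(e)⟦f⟧,\\
⟦e^*⟧&=\begin{cases}\mathrm{Pre}(e^*)\times J(h(e^*))\times\mathrm{Suf}(e^*)&\text{if $e^*$ is dense,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{aligned}
$$
An equation $e=f$ is *robust* if $L(e)=L(f)$ and $⟦e⟧=⟦f⟧$.

**Definition 4 (Tame term).** A term is *tame* if $h(e^*)$ is large for each of its dense subterms $e^*$.

Lemma 3 says that scenarios are supported by real words. Lemma 4 is a converse for tame terms: a sufficiently rich word gives rise to scenarios.

**Lemma 3.** *Let $(u,j,v)\in⟦t⟧$.*

1. *We have $j\in J\big(h(L(t)\cap u\Sigma^*v)\big)$. In particular, $u\in\mathrm{Pre}(t)$ and $v\in\mathrm{Suf}(t)$.*
2. *For every word $z$ there is a word $u'$, with prefix $u$ and factor $z$, such that $(u',j,v)\in⟦t⟧$. The mirror statement holds for $v$. In particular, $t$ is dense.*

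*Proof.* We use induction on $t$. Both claims are preserved by shortening $u$ or $v$, by unions, and by multiplication with a word on either side. This settles sums and products.

Let $t=e^*$. Choose $w_1,w_2,w_3\in L(t)$ such that $w_1$ has prefix $u$, $w_2$ has factor $z$, and $w_3$ has suffix $v$. The language $w_1L(t)w_3$ is contained in $L(t)\cap u\Sigma^*v$, and its image is the whole group $h(t)$. This proves (1). For (2), take $u'=w_1w_2$, or $v'=w_2w_3$ in the mirror case. ∎

**Lemma 4.** *For every tame term $t$ there is a word $z_t$ with the following property. If $w=uyv\in L(t)$ and $z_t$ is a factor of $y$, then for some large subgroup $K$,*
$$\{u\}\times J(h(w)K)\times\{v\}\subseteq⟦t⟧.$$

Since $h(w)K=K'h(w)$ for a conjugate $K'$ of $K$, the statement is left–right symmetric.

*Proof.* We use induction on $t$. For constants and letters take $z_t=aa$, which makes the claim vacuous. For $t=e^*$ not dense, take a word that is not a factor of any word in $L(t)$. For $t=e^*$ dense, take $z_t=\varepsilon$ and $K=h(t)$. For $t=e+f$, take $z_t=z_ez_f$.

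For $t=ef$, again take $z_t=z_ez_f$. Write $w=w_1w_2$ with $w_1\in L(e)$ and $w_2\in L(f)$, and fix an occurrence of $z_ez_f$ in $y$. Either its part $z_e$ lies in $w_1$, or its part $z_f$ lies in $w_2$.

In the first case, $w_1=uy_1v_1$, where $y_1$ contains $z_e$ and $v$ is a suffix of $v_1w_2$. By induction, $\{u\}\times J(h(w_1)K)\times\{v_1\}\subseteq⟦e⟧$ for a large $K$. Multiplying by $w_2$ on the right gives the claim with the subgroup $h(w_2)^{-1}Kh(w_2)$. The second case is symmetric. ∎

### 4.3 The Pigeonhole Example

**Lemma 5.** *The equation $\mathrm{PH}_n$ is not robust.*

*Proof.* The term $(a+b)^*$ is dense and has image $G$, so $(\varepsilon,j_0,\varepsilon)\in⟦(a+b)^*⟧$.

The only starred subterm of $S$ and $E$ is $b^*$, which is not dense. Hence $⟦S⟧=⟦E⟧=\emptyset$, and $⟦S\Lambda E⟧=L(S)⟦\Lambda⟧L(E)$. The jump of any scenario in this set lies in $J(D)$, where $D=h(w)h(\Lambda)h(w')$ for some $w\in L(S)$ and $w'\in L(E)$. The word $w$ takes some $i\in I$ to $0$, the group $h(\Lambda)$ fixes $0$, and $w'$ takes $0$ to some $l\in F$. By Lemma 2, the jump is not $j_0$. ∎

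## 5. Closure Under the Proof Rules

Lemma 5 shows that some valid equations are not robust. Nevertheless, reasoning with tame terms never leads outside the robust equations.

**Theorem 1 (Closure).** *If every term in a $\mathsf{KA}^+$ proof is tame, then every line of the proof is robust.*

Together with Lemma 5, this gives the following.

**Corollary 1.** *Every $\mathsf{KA}^+$ proof of $\mathrm{PH}_n$ contains a dense subterm $e^*$ such that $h(e^*)$ has index at least $\beta$.*

*Proof of Theorem 1.* All axioms and rules are sound for languages, so we only check scenarios. Where an axiom or rule has a mirror image, we treat one version. The definitions and Lemmas 1, 3 and 4 are symmetric. Throughout, $H=h(e^*)$.

*Equational logic and semiring axioms.* The pair $(L(t),⟦t⟧)$ is defined compositionally, so the congruence rules preserve robustness. Pairs of a language and a closed set form an idempotent semiring under componentwise union and the product
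$$(L,Y)(L',Y')=(LL',\ YL'\cup LY').$$
Its zero is $(\emptyset,\emptyset)$ and its unit is $(\{\varepsilon\},\emptyset)$. So the semiring axioms are robust.

*Star axioms.* The set $⟦e^*⟧$ depends only on $L(e^*)$, which gives $(1+e)^*=e^*$. Since $L(1+ee^*)=L(e^*)$, Lemma 3 gives $⟦1+ee^*⟧\subseteq⟦e^*⟧$.

Conversely, let $(u,j,v)\in⟦e^*⟧$. Then $e^*$ is dense, so $L(e)\neq\emptyset$. Therefore $u$ is a prefix of some $ww'$ with $w\in L(e)$ and $w'\in L(e^*)$. As $h(w)\in H$, we have $(w',h(w)^{-1}j,v)\in⟦e^*⟧$. Hence $(u,j,v)\in w⟦e^*⟧\subseteq⟦ee^*⟧$.

*Induction.* Assume that $f+ex\le x$ is robust. Then $⟦f⟧\subseteq⟦x⟧$ and $L(e)⟦x⟧\subseteq⟦x⟧$. Iterating the second inclusion gives
$$L(e^*)⟦x⟧\subseteq⟦x⟧. \tag{1}$$
In particular, $L(e^*)⟦f⟧\subseteq⟦x⟧$. It remains to take $(u,j,v)\in⟦e^*⟧$ and $y\in L(f)$, and to show that $(u,jh(y),vy)\in⟦x⟧$.

The term $e^*$ is dense. Choose $w_1,w_2,w_3\in L(e^*)$ such that $w_1$ has prefix $u$, $w_2$ has factor $z_x$, and $w_3$ has suffix $v$. The word $w=w_2w_3y$ belongs to $L(e^*f)\subseteq L(x)$. By Lemma 4 there is a large $K$ with
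$$\{\varepsilon\}\times J(h(w)K)\times\{vy\}\subseteq⟦x⟧. \tag{2}$$
We have $jh(y)\in J(Hh(y))=J(Hh(w))$. By Lemma 1, $jh(y)\in J(\sigma h(w)K)$ for some $\sigma\in H$. So (2) gives
$$(\varepsilon,\ \sigma^{-1}jh(y),\ vy)\in⟦x⟧.$$
Since $H$ is a group, $\sigma=h(w_1w_0)$ for some $w_0\in L(e^*)$. By (1), $(w_1w_0,jh(y),vy)\in⟦x⟧$. Shortening $w_1w_0$ to $u$ proves the claim.

*Salomaa's rule.* Assume that $x=f+ex$ is robust and $\varepsilon\notin L(e)$. Then $L(x)=L(e^*f)$, and the previous case gives $⟦e^*f⟧\subseteq⟦x⟧$. For the converse, let $(u,j,v)\in⟦x⟧$.

Suppose first that $e^*$ is dense and $u\in\mathrm{Pre}(e^*)$. Then $H$ is large, by tameness. By Lemma 3(1) and Lemma 1, $j\in J(Hh(w))$ for some $w\in L(x)$ with suffix $v$. Write $w=w'y$ with $w'\in L(e^*)$ and $y\in L(f)$. Then $Hh(w)=Hh(y)$, so $(u,jh(y)^{-1},w')\in⟦e^*⟧$. Multiplying by $y$ gives $(u,j,w)\in⟦e^*f⟧$, and we shorten $w$ to $v$.

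In the remaining case we may assume $u\notin\mathrm{Pre}(e^*)$. Indeed, if $e^*$ is not dense, Lemma 3(2) lets us extend $u$ until this holds. We show by induction on $|u|$ that every such scenario of $⟦x⟧$ lies in $L(e^*)⟦f⟧$. The premise gives
$$⟦x⟧=⟦f⟧\ \cup\ ⟦e⟧L(x)\ \cup\ L(e)⟦x⟧.$$
If the scenario is in the first set, we are done. It is not in the second, since Lemma 3(1) would give $u\in\mathrm{Pre}(e)$.

So suppose it is in $w⟦x⟧$ with $w\in L(e)$. As $u$ is not a prefix of $w$, we have $u=wu_1$ and $(u_1,h(w)^{-1}j,v)\in⟦x⟧$. Moreover $u_1\notin\mathrm{Pre}(e^*)$, and $u_1$ is shorter than $u$ because $w\ne\varepsilon$. Apply the induction hypothesis and multiply by $w$. ∎

## 6. The Cost of Proofs

### 6.1 Small Terms Are Tame

With sharing, a short term can describe an automaton with exponentially many states. Counting states therefore does not bound the index in Corollary 1. We use a random word instead.

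**Lemma 6.** *If $t$ is dense and $\|t\|\le N$, then $|h(t)|\ge |G|/(10N^2n^6)$.*

*Proof.* Put $\ell=n^3$, $\mu=2\ell$ and $\delta=1/(10N^2\ell^2)$. Call a term $g$ *light* if $|h(g)|<\delta|G|$. We show that if $t$ is light, then it is not dense.

Every permutation is the image of a word of length exactly $\ell$. Indeed, the transposition $(i\ \,i{+}1)$ is $h(a^{n-i}ba^i)$, and at most $\binom n2$ such transpositions are needed. This uses at most $n^3/2$ letters. Since $n$ is odd, we can pad to length $\ell$ with copies of $bb$ and $a^n$. Fix one such word for each permutation.

Let $Z$ be the concatenation of the words of $5N$ independent, uniformly random permutations. Call an interval of positions *medium* if its length lies in $[\mu,2\mu)$. A medium interval contains one of the $5N$ blocks entirely, so the image of the corresponding factor is uniform in $G$. There are at most $10N\ell^2$ medium intervals, and $t$ has at most $N$ subterms. By a union bound, we can fix $Z$ so that no medium factor belongs to the language of a light subterm of $t$.

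The immediate subterms of a light sum or star are light. So are those of a light product with nonempty language. Let $g$ be a light subterm of height $d$, where leaves have height $1$, and let $y$ be a factor of $Z$. We prove three claims by induction on $g$. They are immediate for leaves and sums.

**(a)** *If $y\in L(g)$, then $|y|<\mu$.* For a product, induction gives $|y|<2\mu$, and medium lengths are excluded. For a star, $y$ is a concatenation of pieces shorter than $\mu$. If $|y|\ge\mu$, some initial concatenation of these pieces is a medium factor in $L(g)$, which is excluded.

**(b)** *If $y$ is a prefix or suffix of a word in $L(g)$, then $|y|\le\mu d$.* Consider prefixes. For $g=g_1g_2$, either $y\in\mathrm{Pre}(g_1)$ or $y\in L(g_1)\mathrm{Pre}(g_2)$. For $g=g_1^*$, either $y$ is empty or $y\in L(g)\mathrm{Pre}(g_1)$. Apply (a) and induction. Suffixes are symmetric.

**(c)** *If $y$ is a factor of a word in $L(g)$, then $|y|\le2\mu d$.* We may assume that $y$ is nonempty. If it is a factor of a word of an immediate subterm, use induction. Otherwise it lies in $\mathrm{Suf}(g_1)\mathrm{Pre}(g_2)$ for a product, or in $\mathrm{Suf}(g_1)L(g)\mathrm{Pre}(g_1)$ for a star. Apply (a) and (b).

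The height of $t$ is at most $N$, and $|Z|=5N\ell>2\mu N$. By (c), if $t$ is light then $Z$ is not a factor of any word in $L(t)$. ∎

### 6.2 Proof Size and Proof Length

**Theorem 2 (Lower bound).** *Every $\mathsf{KA}^+$ proof of $\mathrm{PH}_n$ contains a term $t$ with*
$$\|t\|\ \ge\ \sqrt{\binom{n}{\lfloor n/4\rfloor}\Big/\,(10n^6)}\ =\ 2^{(0.405\ldots-o(1))n}.$$
*For all sufficiently large odd $n$, every such proof has at least $2^{0.4n}$ steps.*

*Proof.* Corollary 1 gives a dense term $t$ with $|h(t)|\le|G|/\beta$. Lemma 6 then gives $10\|t\|^2n^6\ge\beta$, which is the first claim.

For the second, we use a standard pruning argument [7, 18]. Take a proof with $s$ steps. *Mark* all subterms of $\mathrm{PH}_n$. For each step, also mark the instances of the non-variable subterms of the axiom or rule schema that it uses. At most $O(s+n)$ terms are marked.

Define a map $\theta$ on terms. It sends unmarked terms to $0$, fixes marked leaves, and commutes with the top operator of every other marked term. By the choice of marks, $\theta$ sends each step to an instance of the same schema. The side condition of (U) is preserved, since $L(\theta e)\subseteq L(e)$. Also, $\theta$ fixes $\mathrm{PH}_n$.

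We obtain a proof of $\mathrm{PH}_n$ in which every subterm is $0$ or the image of a marked term. The first claim applies to it, so $s+n\ge 2^{(0.405\ldots-o(1))n}$. ∎

**Remark 1 (Tests).** Both bounds hold in Kleene algebra with tests [15]. Replace each primitive test by $1$, and each complemented test by its resulting truth value. This does not increase $\|\cdot\|$. The Boolean axioms and the congruence steps for complement become valid star-free equations, which are robust. So Theorem 1 still applies. Pruning also applies, because $0$ is a test.

**Remark 2 (Replacement).** The bound on $\|t\|$ also holds if equals may be replaced deep inside a term in one step. Such a step expands into congruence steps on subterms. The bound on the number of steps refers to the schematic rules of §3.1.

The matching upper bound is implicit in the completeness proofs. We include an argument to make the step count explicit.

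**Theorem 3 (Tightness).** *Every valid equation of size $k$ has a $\mathsf{KA}$ proof with $2^{O(k)}$ steps. Hence the worst-case number of steps is $2^{\Theta(k)}$, in both $\mathsf{KA}$ and $\mathsf{KA}^+$.*

*Proof.* It suffices to prove a valid inequality $e\le f$. The partial derivative automaton of $f$ [3] has at most $k+1$ states. These are terms of polynomial size, and the initial state is $f$. A structural induction on $q$ proves $\alpha q'\le q$ for each transition $q\xrightarrow{\alpha}q'$, and $1\le q$ for each final $q$, in polynomially many steps.

Number the states of its subset automaton $1,\dots,M$, where $M\le2^{k+1}$. Let $f_P$ be the sum of the terms in the subset $P$. Let $R^0_{PQ}$ be the sum of the letters leading from $P$ to $Q$, plus $1$ if $P=Q$. Define
$$R^i_{PQ}=R^{i-1}_{PQ}+R^{i-1}_{Pi}\,(R^{i-1}_{ii})^*\,R^{i-1}_{iQ}.$$
We derive, level by level,
$$R^i_{PQ}f_Q\le f_P,\qquad\text{and}\qquad R^i_{PQ}R^i_{QT}\le R^i_{PT}\ \text{ for }Q\le i.$$
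For $i\ge1$, each inequality takes a constant number of steps from level $i-1$. The first uses (I). For the second, multiply out if $Q<i$. If $Q=i$, use $R^i_{Pi}\le R^{i-1}_{Pi}(R^{i-1}_{ii})^*$ and its mirror image.

Write $R=R^M$. For each subterm $g$ of $e$ and each $P$, let $x_{g,P}$ be the sum of the $R_{PQ}$ over all $Q$ reachable from $P$ by a word of $L(g)$. We derive $g\le x_{g,P}$ by induction on $g$. Leaves and sums are immediate, and products use $R_{PQ}R_{QT}\le R_{PT}$. For $g=g_1^*$, the same inequality and the induction hypothesis give $1+x_{g,P}\,g_1\le x_{g,P}$, and we apply (I).

Finally, take $P=\{f\}$. Every $Q$ occurring in $x_{e,P}$ contains a final state, so $R_{PQ}\le R_{PQ}f_Q\le f$. Thus $e\le f$. The number of steps is polynomial in $M$ and $k$. The lower bound is Theorem 2. ∎

### 6.3 Chains of Simulations

Let $\mathcal U$ be the one-state automaton that accepts $\Sigma^*$.

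**Theorem 4 (Auxiliary state).** *Every chain from $\mathcal U$ to $\mathcal P_n$, of any length, contains an automaton with at least $\binom{n}{\lfloor n/4\rfloor}$ states.*

*Proof.* For a state $q$, let $L_q$ be the set of words leading from $q$ to itself, and let $H_q=h(L_q)$.

*If $L_q$ is dense, the index of $H_q$ is at most the number of states.* Each state $p$ in the strongly connected component of $q$ determines a coset $H_qh(x)$, where $x$ leads from $q$ to $p$. The coset does not depend on $x$, as one sees by appending a word from $p$ back to $q$. Take a word whose prefixes have all possible images in $G$. It is a factor of a word in $L_q$, and the corresponding loop visits states that determine all right cosets of $H_q$.

Say that an automaton *jumps* if it has a state $q$ with $L_q$ dense, a word $u$ from an initial state to $q$, and a word $v$ from $q$ to a final state, such that
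$$j_0\in J\big(h(u)H_qh(v)\big).$$
The automaton $\mathcal U$ jumps. By Lemma 2, $\mathcal P_n$ does not. It therefore suffices to show that jumping passes from $\mathcal A$ to $\mathcal B$ along a simulation, whenever $\mathcal B$ has fewer than $\beta$ states.

Consider a forward simulation, and let $q,u,v$ witness that $\mathcal A$ jumps. Let $Q$ be the set of states of $\mathcal B$ related to $q$. From any state of $Q$, every word of $L_q$ can lead to a state of $Q$, and $v$ can lead to a final state.

Preorder $Q$ by reachability through words of $L_q$. The word $u$ leads from an initial state into $Q$. Continue with a word $w_0\in L_q$ to a state $q'$ that is maximal in the preorder. Every $w\in L_q$ leads from $q'$ to some state of $Q$, which by maximality leads back to $q'$. Hence $L_{q'}$ is dense, and $H_{q'}$ is large. Moreover, $wv$ leads from $q'$ to a final state.

Since $h(w_0)\in H_q$, we have $h(uw_0)^{-1}j_0\,h(v)^{-1}\in J(H_q)$. By Lemma 1, this jump lies in $J(H_{q'}h(w))$ for some $w\in L_q$. Therefore
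$$j_0\in J\big(h(uw_0)\,H_{q'}\,h(wv)\big),$$
and $\mathcal B$ jumps. A backward simulation is handled by the mirror argument, with the other half of Lemma 1. ∎

## 7. Related Work

The closest earlier work on proof size in Kleene algebra is that of Worthington [22], whose proofs are sequences of automata connected by matrix identities. They follow Kozen's completeness argument [14], and Bloom and Ésik [5] use a similar notion of simulation. Each such identity is a forward simulation in one direction and a backward simulation in the other. Theorem 4 therefore also shows that some matrix in such a sequence must have exponential dimension.

Conway [6] and Krob [16] established the role of finite groups in the equational theory of regular languages. Conway's proof that this theory has no finite equational basis uses a model with a nonstandard star, and Definition 3 is in that tradition. Those independence results concern purely equational axioms. Here the induction rules are present and the system is complete, so the model can satisfy the rules only up to a size threshold.

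Hrubeš [13] proved exponential lower bounds for modal and intuitionistic logics by monotone interpolation. Our argument does not use circuit lower bounds. The partial injections of §4.1 are positions of a pebble game, as in the characterization of resolution width by Atserias and Dalmau [4]. Combining small supports with pebble games is the method behind lower bounds for symmetric circuits [2, 9]. We impose no symmetry on proofs: the subgroups arise from their starred terms. The search for a factor of intermediate length in Lemma 6 is familiar from lower bounds for context-free grammars [11].

History and prophecy variables are due to Abadi and Lamport [1], and Lynch and Vaandrager [17] related them to simulations. Frenkel et al. [12] show that interleaving forward and backward reasoning with prophecy can simplify the invariants of safety proofs. Theorem 4 limits the savings from such alternation for refinement between finite automata.

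## 8. Conclusion

The exponential cost of determinization cannot be avoided by better lemmas, by abbreviations, or by alternating history and prophecy. A linear-size form of the pigeonhole principle needs exponentially many steps in Kleene algebra, and it needs an exponentially large term even when steps are free.

Our argument does not cover calculi with residuation, such as action logic [19], or cyclic proof systems [8]. Residuals can express invariants that are large as regular expressions, and it would be interesting to know whether they give $\mathrm{PH}_n$ short proofs. The exact constants in the exponents also remain to be determined.
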